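\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Diam}{\mathrm{Diam}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title{A short route through the Cayley graphs \\ of $\SL_N(\Z)$ and $\SL_N(\F_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that, for $N\geq 3$, word length in $\SL_N(\Z)$ is comparable to the logarithm of the matrix norm. This theorem is due to Lubotzky, Mozes and Raghunathan, and we obtain it in the quantitative form stated by Riley. The proof is Gauss--Jordan elimination, controlled by one observation: a division with quotient $q$, performed on any two entries of an integer vector $(a_1,\ldots,a_N)$, shrinks $\prod(1+\abs{a_i})$ by a factor of at least $1+q$. Riley's bounds for the subtractive Euclidean algorithm and for the diameter of $\SL_N(\F_p)$ follow in a few lines each.

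\medskip
\noindent{\footnotesize\textbf{2020 Mathematics Subject Classification: 20F65, 20F05} \\
\emph{Key words and phrases:} special linear group, word metric, row reduction, Euclid's algorithm, diameter}
\end{abstract}

\section{Introduction}\label{intro}

Our subject is the number of elementary matrices needed to write a given element of $\SL_N(\Z)$, where $N\geq 3$. For $i\neq j$, let $e_{ij}$ be the identity matrix with an extra $1$ in position $(i,j)$. Write $\ell(M)$ for the length of a shortest word in the ${e_{ij}}^{\pm1}$ that represents $M$, and $\norm{M}$ for the largest absolute value of an entry of $M$. All logarithms are to base $2$.

We give a new proof of the following theorem. Its qualitative content is due to Lubotzky, Mozes and Raghunathan \cite{LMR,LMR2}, and the dependence on $N$ is that stated by Riley \cite[Theorem~4.1]{Riley}.

\bigskip\noindent\textbf{Theorem~\ref{main}}
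\emph{For all $N\geq3$ and all $M\in\SL_N(\Z)$,
$$\log\norm{M}\ \leq\ \ell(M)\ \leq\ 50\,N^N\log(1+\norm{M}).$$
So, for word length $\ell_X$ with respect to any finite generating set $X$, there are $C_1,C_2>0$ such that
$$C_1\log\norm{M}\ \leq\ \ell_X(M)\ \leq\ C_2\log\norm{M}$$
whenever $\norm{M}\geq2$. When $X=\set{e_{ij}\mid i\neq j}$, one can take $C_1=1$ and $C_2=100\,N^N$.}

\bigskip\noindent
The proviso $\norm{M}\geq2$ is not written in \cite{Riley}, but is needed: $\log\norm{e_{12}}=0$. The first display covers the finitely many matrices it excludes.

The proof rests on the fact that the number $1+q$ plays three roles for the row operation ${e_{ij}}^{\pm q}$.
\begin{itemize}
\item The operation can be spelt with at most $18\log(1+q)$ letters.
\item It multiplies the norm of a matrix by at most $1+q$.
\item When it performs a division with remainder in a column $(a_1,\ldots,a_N)$, it shrinks $\prod(1+\abs{a_i})$ by a factor of at least $1+q$.
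\end{itemize}
The first point is proved in Section~\ref{compression}, and the other two take a line each in Section~\ref{euclid}. Together they bound both the cost of clearing a column and the resulting growth of the other columns, in whatever order the divisions are made. In Section~\ref{LMR section} we clear the $N$ columns in turn.

The other two principal results of \cite{Riley}, numbered 3.1 and 5.1 there, are by-products.

\bigskip\noindent\textbf{Theorem~\ref{subtractive}}
\emph{Let $N\geq3$, and let $a\in\Z^N$ be a non-zero vector whose entries have absolute value at most $n$. Then $a$ can be brought to a vector with just one non-zero entry in at most $27(N-1)(1+\log n)$ steps, each of which adds one entry to another or subtracts one from another.}

\bigskip\noindent\textbf{Theorem~\ref{diameter}}
\emph{For all $N\geq3$ and all primes $p$,
$$\Diam\ \Cay(\SL_N(\F_p),\set{e_{ij}\mid i\neq j})\ \leq\ 24\,N^2\log p.$$}

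We now compare our proof of Theorem~\ref{main} with the earlier ones. The argument of \cite{LMR}, worked out in detail by Thomas \cite[Section~4.4]{Thomas}, has three stages. Powers of elementary matrices are shown to have logarithmic length. This is extended, using the geometry of the hyperbolic plane, to the natural copies of $\SL_2(\Z)$ in $\SL_N(\Z)$. Finally, each matrix is factored into boundedly many elements of those copies, with polynomially bounded entries (see also \cite[Proposition~2.3]{Morris}).

Riley's argument \cite{Riley} is combinatorial, and is the closest to ours. It builds short words for ${e_{ij}}^m$ from Zeckendorf expansions and matrix calculations with Fibonacci numbers. It treats Euclid's algorithm first for pairs, by combining a telescoping sum with a Fibonacci bound on the number of divisions, and then for tuples. It then makes separate estimates for triangularising a matrix and for clearing the entries above the diagonal.

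Here, Lemma~\ref{division} replaces the last two stages of \cite{LMR}. It also replaces the analysis of pairs and of tuples in \cite{Riley}, and it handles entries above and below the diagonal at once. There is a gain in the constant too. In \cite[Section~4]{Riley} the growth of entries is estimated from the lengths of the words used. This gives a factor $1+CKN$ per column, for absolute constants $C$ and $K$, and so on its face a bound of the form $(cN)^N$. Estimating growth from the quotients gives the factor $N+1$, and hence the stated $O(N^N)$.

Several ingredients are borrowed. Shortening powers of elementary matrices by conjugating with a hyperbolic matrix is the idea of \cite{LMR}. Using a greedy Fibonacci expansion for this, and cancelling an unwanted entry in a second pass, comes from \cite{Riley}; our Section~\ref{compression} streamlines that construction. Accelerating the steps of Euclid's algorithm with such words, in the course of a row reduction, is also the plan of \cite{Riley}. That the product of the quotients in Euclid's algorithm is controlled by the input is classical in the study of its running time \cite{Collins}. What we add is the use of the single product $\prod(1+\abs{a_i})$ to govern the whole elimination. The proofs below do not appeal to any of the cited results.

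\section{Compressing powers of elementary matrices}\label{compression}

\begin{prop}\label{powers}
If $N\geq3$, $i\neq j$ and $m\in\Z$, then $\ell({e_{ij}}^m)\leq 18\log(1+\abs{m})$.
\end{prop}

\begin{proof}
The case $m=0$ is trivial. After relabelling indices and inverting if necessary, we may assume that $(i,j)=(1,3)$ and $m\geq1$, and work in $\SL_3(\Z)$. Put
$$T(x,y):=\begin{pmatrix}1&0&x\\0&1&y\\0&0&1\end{pmatrix},\qquad
A:=e_{21}e_{12}=\begin{pmatrix}1&1&0\\1&2&0\\0&0&1\end{pmatrix}.$$
The matrices $T(x,y)$ multiply by adding their coordinates, and
$$A\,T(x,y)\,A^{-1}=T(x+y,\,x+2y),\qquad e_{12}\,T(x,y)\,{e_{12}}^{-1}=T(x+y,\,y).$$
Define $x_k$ and $y_k$ by $A^ke_{23}A^{-k}=T(x_k,y_k)$. Then $(x_0,y_0)=(0,1)$ and, by induction, $0\leq x_k\leq y_k$. So $2y_k\leq y_{k+1}\leq3y_k$.

Take $n$ maximal with $y_n\leq m$; then $n\leq\log m$. Divide $m$ by $y_n$, the remainder by $y_{n-1}$, and so on down to $y_0=1$. The number divided by $y_k$ is less than $y_{k+1}\leq 3y_k$, so we get $m=\sum_{k=0}^nd_ky_k$ with all $d_k\in\set{0,1,2}$. The word
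$$u\ :=\ {e_{23}}^{d_0}\,A\,{e_{23}}^{d_1}\,A\cdots A\,{e_{23}}^{d_n}\,A^{-n}$$
has at most $2(n+1)+4n=6n+2$ letters, and represents
$$\prod_{k=0}^n\left(A^ke_{23}A^{-k}\right)^{d_k}\ =\ T(x,m)$$
for some $x$. Whatever $x$ is,
$$e_{12}\,u\,{e_{12}}^{-1}u^{-1}\ =\ T(x+m,m)\,T(-x,-m)\ =\ {e_{13}}^m.$$
Thus $\ell({e_{13}}^m)\leq12n+6\leq18\log(1+m)$.
\end{proof}

\section{The cost of Euclid's algorithm}\label{euclid}

Left-multiplication by ${e_{ik}}^{\pm q}$, where $q\geq 1$, adds $\pm q$ times row $k$ to row $i$. So, for every $N\times N$ matrix $M$,
\begin{equation}\label{growth}
\norm{{e_{ik}}^{\pm q}M}\ \leq\ (1+q)\norm{M}.
\end{equation}

Let $a\in\Z^N$ be a column vector with entries $a_1,\ldots,a_N$. Suppose $i\neq k$ and $0<\abs{a_k}\leq\abs{a_i}$, and write
$$\abs{a_i}=q\abs{a_k}+r,\qquad q\geq1,\quad 0\leq r<\abs{a_k}.$$
One of the matrices ${e_{ik}}^{\pm q}$ changes $a_i$ to $\pm r$ and leaves the other entries alone. We call applying it a \emph{division}, with \emph{divisor} $a_k$ and \emph{quotient} $q$. Define
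$$P(a)\ :=\ \prod_{i=1}^N(1+\abs{a_i}).$$

\begin{lemma}\label{division}
Let $N\geq3$ and $a\in\Z^N$. Every sequence of divisions starting from $a$ is finite. The matrix $G$ that effects such a sequence satisfies
$$\ell(G)\leq18\log P(a)\qquad\text{and}\qquad\norm{GM}\leq P(a)\norm{M}$$
for all $N\times N$ matrices $M$.
\end{lemma}

\begin{proof}
In a division, $\abs{a_k}\geq1+r$, and so
$$1+\abs{a_i}\ =\ 1+r+q\abs{a_k}\ \geq\ (1+q)(1+r).$$
Thus $P$ shrinks by a factor of at least $1+q\geq2$. As $P$ is always at least $1$, the sequence is finite and its quotients $q_1,\ldots,q_s$ satisfy
$$(1+q_1)\cdots(1+q_s)\ \leq\ P(a).$$
The two bounds now follow from Proposition~\ref{powers} and from (\ref{growth}), respectively.
\end{proof}

For example, the divisions
$$(23,-5,7)\ \mapsto\ (2,-5,7)\ \mapsto\ (2,-5,1)\ \mapsto\ (2,0,1)\ \mapsto\ (0,0,1)$$
have quotients $3,3,5,2$, while $P$ takes the values $1152,144,36,6,2$.

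The next theorem is not needed for Section~\ref{LMR section}.

\begin{thm}\label{subtractive}
Let $N\geq3$, and let $a\in\Z^N$ be a non-zero vector whose entries have absolute value at most $n$. Then $a$ can be brought to a vector with just one non-zero entry in at most $27(N-1)(1+\log n)$ steps, each of which adds one entry to another or subtracts one from another.
\end{thm}

\begin{proof}
Perform divisions for as long as two entries are non-zero. By Lemma~\ref{division}, the same effect is achieved by a word of length at most
$$18\log P(a)\ \leq\ 18N\log(1+n)\ \leq\ 27(N-1)(1+\log n).$$
Each letter of the word is one step.
\end{proof}

\section{The Lubotzky--Mozes--Raghunathan Theorem}\label{LMR section}

\begin{thm}\label{main}
For all $N\geq3$ and all $M\in\SL_N(\Z)$,
$$\log\norm{M}\ \leq\ \ell(M)\ \leq\ 50\,N^N\log(1+\norm{M}).$$
So, for word length $\ell_X$ with respect to any finite generating set $X$, there are $C_1,C_2>0$ such that
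$$C_1\log\norm{M}\ \leq\ \ell_X(M)\ \leq\ C_2\log\norm{M}$$
whenever $\norm{M}\geq2$. When $X=\set{e_{ij}\mid i\neq j}$, one can take $C_1=1$ and $C_2=100\,N^N$.
\end{thm}

\begin{proof}
The case $q=1$ of (\ref{growth}) gives $\norm{M}\leq2^{\ell(M)}$, which is the lower bound.

For the upper bound we pass by row operations through matrices $M=M_0,M_1,\ldots,M_N=I$, where $M_j$ agrees with $I$ in its first $j$ columns. We obtain $M_j$ from $M_{j-1}$ in two steps. Both leave the first $j-1$ columns unchanged, since rows $j,\ldots,N$ vanish in those columns.
\begin{itemize}
\item[(1)] \emph{Perform divisions on column $j$, with divisors taken from rows $j,\ldots,N$, until no more are possible.} (Each is applied to the whole matrix as a row operation.) At the end, at most one entry of column $j$ in rows $j,\ldots,N$ is non-zero. The square block formed by rows and columns $j,\ldots,N$ has determinant $1$, so there is such an entry and it is $\pm1$. Let $k$ be its row. Any other non-zero entry of column $j$ could be divided by it, so there is none.

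\item[(2)] \emph{Turn this entry into a $1$ on the diagonal.} The matrix $S_{jk}:=e_{jk}{e_{kj}}^{-1}e_{jk}$ swaps rows $j$ and $k$ and changes the sign of one of them. If $k>j$, apply whichever of ${S_{jk}}^{\pm1}$ gives the right sign. If $k=j$ and the entry is $-1$, then $j<N$ because the determinant is $1$, and we apply ${S_{jN}}^2$. This step uses at most $6$ letters and does not change the norm.
\end{itemize}
Put $L_j:=\log(1+\norm{M_j})$. Column $j$ of $M_{j-1}$ has $\log P\leq NL_{j-1}$. So Lemma~\ref{division} shows that the passage from $M_{j-1}$ to $M_j$ takes at most $18NL_{j-1}+6$ letters, and that $L_j\leq(N+1)L_{j-1}$. Therefore
$$\ell(M)\ \leq\ 6N+18NL_0\sum_{j=0}^{N-1}(N+1)^j\ \leq\ 6N+18(N+1)^NL_0\ \leq\ 50\,N^NL_0,$$
where we have used $18(1+1/N)^N<49$, $6N\leq N^N$ and $L_0\geq1$.

The remaining claims hold because $1+\norm{M}\leq\norm{M}^2$ when $\norm{M}\geq2$, and because changing the finite generating set changes word length by at most a constant factor.
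\end{proof}

The proof is an algorithm. For $M\neq I$, it outputs a word for $M$ of length at most
$$50\,N^N\log(1+\norm{M})\ \leq\ 50\,N^N(1+\ell(M))\ \leq\ 100\,N^N\ell(M).$$
Fixing any rule for choosing the divisions therefore gives a normal form of linearly bounded length, in the sense of \cite{Riley}.

\section{A diameter bound for $\SL_N(\F_p)$}\label{diameter section}

Over a field, Proposition~\ref{powers} is all we need.

\begin{thm}\label{diameter}
For all $N\geq3$ and all primes $p$,
$$\Diam\ \Cay(\SL_N(\F_p),\set{e_{ij}\mid i\neq j})\ \leq\ 24\,N^2\log p.$$
\end{thm}

\begin{proof}
Suppose $M\in\SL_N(\F_p)$ agrees with $I$ in its first $j-1$ columns. If $j=N$, then its $(j,j)$-entry is $1$. If $j<N$, we make that entry $1$ with at most two row operations, as follows. Column $j$ has a non-zero entry in one of the rows $j,\ldots,N$. By adding row $j$ to row $j+1$ if necessary, arrange that it has one in a row $k>j$. Then add a suitable multiple of row $k$ to row $j$. In either case, $N-1$ further operations clear the rest of column $j$, and the earlier columns are undisturbed throughout.

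So every matrix can be reduced to $I$ by at most $N(N+1)$ operations ${e_{ik}}^m$ with $0\leq m<p$. By Proposition~\ref{powers}, each takes at most $18\log p$ letters. Finally, $18N(N+1)\leq24N^2$.
\end{proof}

A bound of the same order for a standard two-element generating set was proved by Kassabov and Riley \cite{KR}; that stronger result needs further ideas and is not reproved here.

\end{document}
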